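\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\h}{\mathcal{H}}
\newcommand{\um}{\mathcal{O}(p)}

\begin{document}

\title{Minimal geodesics for finite index subfactors\\ from Wirtinger's
inequality\footnote{2020 MSC. Primary 58B20; Secondary 46L10, 53C22, 53C30.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $p$ be the Jones projection of a finite index inclusion
$N\subset M$ of II$_1$ factors. The trace defines a weak Riemannian metric on
the orbit
$$
\um=\{upu^*:u\in U_M\}\simeq U_M/U_N .
$$
Andruchow and Larotonda showed that the center of an operator norm ball of
$\um$, of a small uniform radius, is joined to each point of the ball by a
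geodesic which is minimal among the curves contained in the ball. We give an
elementary proof, whose core is one integration by parts followed by
Wirtinger's inequality. It uses no result on the metric geometry of the unitary
group. It also removes the restriction on the competing curves: a geodesic
whose generator has operator norm at most $\pi/2$ is minimal among all
piecewise smooth curves with the same endpoints, and it is the only minimal one
if the norm is less than $\pi/2$. In general this constant cannot be
improved.\footnote{{\bf Keywords and phrases:} finite index subfactor, Jones
projection, weak Riemannian metric, minimal geodesic, Wirtinger's inequality.}
\end{abstract}

\setlength{\parindent}{0cm}
\setlength{\parskip}{3pt}

\section{Introduction}

Consider II$_1$ factors $N\subset M$ with $[M:N]<\infty$, their unitary groups
$U_N\subset U_M$, and the factor $M_1$ generated by $M$ and the Jones
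projection $p$. The orbit
$$
\um=\{upu^*:u\in U_M\}\subset M_1
$$
is a smooth manifold in the norm topology, diffeomorphic to $U_M/U_N$
\cite{as}. We measure its curves with the trace norm
$\|x\|_2=\tau(x^*x)^{1/2}$. This norm is weaker than the one which defines the
manifold, so a short curve need not remain in a coordinate neighbourhood. For
this reason the classical proof that geodesics are locally minimal does not
apply.

This geometry was studied by Andruchow and Larotonda in \cite{al}. Their main
theorem \cite[Theorem 5.3]{al} provides a radius $r>0$ such that any
$q_0,q_1\in\um$ with $\|q_1-q_0\|<r$ are joined by a geodesic which is minimal
among the curves that stay in the ball $\|q-q_0\|<r$. The proof rests on two
earlier theorems about $U_M$: the minimality of one-parameter groups
\cite{a,ar1}, and the local convexity of the geodesic distance \cite{ar2}.
Together with the first variation formula, these handle the competitors that are
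short in the operator norm. An induction over geodesic polygons then handles
the other curves in the ball.

Later work also proceeds by convexity. Andruchow, Chiumiento and Larotonda
\cite{acl} treat more general homogeneous spaces and other trace norms, again
with a restricted family of competitors. For matrix algebras, Larotonda
\cite{lar} recently obtained minimality among all curves, for every unitarily
invariant norm. There the competitors are controlled because the norm which
measures length dominates the operator norm, and this fails in a II$_1$ factor.
For the Finsler metric given by the quotient operator norm, minimality up to
length $\pi/2$ is due to Dur\'an, Mata-Lorenzo and Recht \cite{dmr}.

In this paper we replace the geometry of $U_M$ by a computation in the linear
space $L^2(M,\tau)$. Let $z\in M$ be antihermitian and orthogonal to $N$, let
$u$ be a curve of unitaries running from $U_N$ to $e^z$, and put
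$w(t)=u(t)-e^{tz}$. Then (Proposition \ref{energy})
$$
\int_0^1\|\dot u\|_2^2\,dt-\|z\|_2^2
=\int_0^1\left(\|\dot w\|_2^2-\|zw\|_2^2\right)dt .
$$
The identity is exact, however far $u$ strays from $e^{tz}$, and by Wirtinger's
inequality its right hand side is nonnegative when $\|z\|\le\pi/2$. Hence the
geodesic generated by $z$ is minimal among \emph{all} curves, and it is the
only minimal one if $\|z\|<\pi/2$ (Theorem \ref{minimal}). The inverse function
theorem supplies such a $z$ for nearby endpoints. This proves the theorem of
\cite{al}, with uniqueness and with no condition on the competitors (Theorem
\ref{main}).

The idea behind the identity comes from harmonic maps into spheres. There the
constraint $|u|=1$ turns the energy difference between a competitor and a
critical point into a quadratic form, which is then estimated by an inequality
of Hardy type. See Ignat, Nguyen, Slastikov and Zarnescu
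\cite[Section 5]{insz}, who recover in this way theorems of J\"ager--Kaul and
Sandier--Shafrir. What we add is that for unitaries the operator $z^*z$ can
serve as the Lagrange multiplier, and that an endpoint which is free in $U_N$
produces no boundary term. The reduction to $U_M$ by horizontal liftings and
the use of the inverse function theorem are standard, and appear also in
\cite{al}. We include their proofs.

\medskip

The paper is arranged as follows. Section 2 lists the three facts about the
basic construction that we use, and gives a local cross section for $\um$.
Section 3 lifts curves to $U_M$. Section 4 contains the identity above.
In Section 5 we prove the main theorem. We also recover there two
companion results of \cite{al}: minimal curves are geodesics, and the geodesic
distance is complete.

\section{The basic construction and a local cross section}

Put $\lambda=[M:N]^{-1}$. Let $\tau$ be the normalized trace of $M_1$, and let
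$E:M\to N$ and $E_1:M_1\to M$ be the trace preserving conditional expectations.
We write $\|\cdot\|$ for the operator norm, and regard $L^2(M,\tau)$ as a real
Hilbert space with $\langle x,y\rangle=\operatorname{Re}\tau(y^*x)$. The
following facts are due to Jones \cite{jones}:
\begin{enumerate}
\item $pxp=E(x)p$ for $x\in M$.
\item An element of $M$ commutes with $p$ if and only if it lies in $N$.
\item $E_1(p)=\lambda$. Thus $E_1(xp)=\lambda x$ and $\tau(xp)=\lambda\tau(x)$
for $x\in M$.
\end{enumerate}
By \emph{smooth} we mean $C^1$ for the operator norm. Curves are parametrized
on $[0,1]$, and their derivatives are allowed to vanish.

\begin{lem}\label{cross}
Let $B=\{x\in M_1:\|x-p\|<\lambda\}$. There is a smooth map $s:B\to U_M$ such
that $s(p)=1$ and $s(q)\,p\,s(q)^*=q$ for all $q\in B\cap\um$.
\end{lem}
\begin{proof}
For $x\in B$ put $a=\lambda^{-1}E_1(xp)$. Then $a-1=\lambda^{-1}E_1((x-p)p)$
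has norm less than $1$. So $a$ is invertible, its unitary part
$s(x)=a(a^*a)^{-1/2}$ depends smoothly on $x$, and $s(p)=1$. If $x=upu^*$ with
$u\in U_M$, then $xp=unp$ with $n=E(u^*)\in N$. Hence $a=un$, and
$s(x)=un(n^*n)^{-1/2}\in uU_N$.
\end{proof}

\section{Horizontal liftings of curves in $\um$}

The length of a piecewise smooth curve, in $\um$ or in $U_M$, is
$L_2(\gamma)=\int_0^1\|\dot\gamma\|_2\,dt$. Its normalized arc length is
$$
\phi_\gamma(t)=L_2(\gamma|_{[0,t]})/L_2(\gamma),
$$
with the convention $\phi_\gamma(t)=t$ if $\gamma$ is constant.

Denote by $M_{ah}$ and $N_{ah}$ the antihermitian parts of $M$ and $N$, and let
$\h=M_{ah}\cap\ker E$. Then $M_{ah}=\h\oplus N_{ah}$ and $\h$ is orthogonal to
$N$. Also $v\h v^*=\h$ for $v\in U_N$, so that $\h_q=u\h u^*$ depends only on
$q=upu^*$. If $z\in\h$ then $pzp=0$, and therefore
\begin{equation}\label{iso}
\|[z,p]\|_2^2=\|zp\|_2^2+\|pz\|_2^2=2\lambda\|z\|_2^2 .
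\end{equation}

\begin{lem}\label{lift}
For every piecewise smooth curve $\gamma$ in $\um$ there is a piecewise smooth
curve $\Gamma$ in $U_M$ with
$$
\Gamma p\Gamma^*=\gamma,\qquad \Gamma^*\dot\Gamma\in\h,\qquad
\|\dot\gamma\|_2=\sqrt{2\lambda}\,\|\dot\Gamma\|_2 .
$$
At one given time $t$, the value $\Gamma(t)$ may be chosen to be any element of
$U_M$ which conjugates $p$ to $\gamma(t)$.
\end{lem}
\begin{proof}
Divide $[0,1]$ into intervals $[t_i,t_{i+1}]$ on which
$\|\gamma(t)-\gamma(t_i)\|<\lambda$. Choose $u(0)\in U_M$ conjugating $p$ to
$\gamma(0)$, and on each interval in turn set
$u(t)=u(t_i)\,s\big(u(t_i)^*\gamma(t)u(t_i)\big)$. Then $upu^*=\gamma$. Let $v$
solve the linear equation
$$
\dot v=-E(u^*\dot u)\,v,\qquad v(0)=1
$$
in $N$. The coefficient is antihermitian, so $v(t)\in U_N$. The curve
$\Gamma=uv$ lifts $\gamma$, and
$$
\Gamma^*\dot\Gamma=v^*\big(u^*\dot u-E(u^*\dot u)\big)v\in\h .
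$$
Since $\dot\gamma=\Gamma[\Gamma^*\dot\Gamma,p]\Gamma^*$, the relation between
the speeds follows from (\ref{iso}). For the last assertion, multiply $\Gamma$
on the right by a constant element of $U_N$.
\end{proof}

\begin{rem}\label{geo}
As in \cite{al}, the \emph{geodesics} starting at $q$ are the curves
$$
\alpha(t)=e^{tz}qe^{-tz},\qquad z\in\h_q .
$$
They have constant speed $\sqrt{2\lambda}\,\|z\|_2$. For the reader's
convenience we check that these are exactly the geodesics of the Levi-Civita
connection, that is, the $C^2$ curves $\gamma$ with $\ddot\gamma$ orthogonal to
the tangent space $\{[y,\gamma]:y\in\h_\gamma\}$. Lift a $C^2$ curve $\gamma$
as above. Then
$x=\Gamma^*\dot\Gamma=\lambda^{-1}E_1(\Gamma^*\dot\gamma\Gamma p)$ is
continuous, so $\Gamma$ and $x$ are $C^1$, and
$$
\Gamma^*\ddot\gamma\,\Gamma=[\dot x,p]+b,\qquad b=x^2p-2xpx+px^2 .
$$
The first summand is tangent at $p$. The second is normal, because for $y\in\h$
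$$
\tau([y,p]b)=\tau(y[p,b])=\tau(y[p,x^2])=\lambda\tau(x^2y-yx^2)=0 .
$$
By (\ref{iso}), the acceleration is normal if and only if $x$ is constant.
\end{rem}

\section{An energy identity in the unitary group}

A smooth curve whose derivative vanishes somewhere may be only Lipschitz when
it is parametrized by arc length. We therefore work with Lipschitz curves in
the Hilbert space $L^2(M,\tau)$. Recall that these are differentiable almost
everywhere. The first statement is Wirtinger's inequality, with its classical
proof \cite[Chapter VII]{hlp}.

\begin{lem}\label{wirt}
If $w:[0,1]\to L^2(M,\tau)$ is Lipschitz and $w(1)=0$, then
$$
\int_0^1\|\dot w\|_2^2\,dt\ge\frac{\pi^2}{4}\int_0^1\|w\|_2^2\,dt .
$$
\end{lem}
\begin{proof}
The function $h(t)=\frac\pi2\tan\frac{\pi t}{2}$ satisfies
$\dot h=\frac{\pi^2}{4}+h^2$. Hence
$$
0\le\|\dot w+hw\|_2^2=\|\dot w\|_2^2-\frac{\pi^2}{4}\|w\|_2^2
+\frac{d}{dt}\left(h\|w\|_2^2\right).
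$$
Integrate, noting that $h\|w\|_2^2$ vanishes at $0$ and is $O(1-t)$ as
$t\to1$.
\end{proof}

\begin{prop}\label{energy}
Let $z\in\h$, and let $u:[0,1]\to U_M$ be Lipschitz for $\|\cdot\|_2$, with
$u(0)\in U_N$ and $u(1)=e^z$. Put $w(t)=u(t)-e^{tz}$. Then
$$
\int_0^1\|\dot u\|_2^2\,dt-\|z\|_2^2
=\int_0^1\left(\|\dot w\|_2^2-\|zw\|_2^2\right)dt
\ge\Big(\frac{\pi^2}{4}-\|z\|^2\Big)\int_0^1\|w\|_2^2\,dt .
$$
\end{prop}
\begin{proof}
Write $g(t)=e^{tz}$, so that $u=g+w$, $\dot g=zg$ and $\ddot g=-z^*zg$. Since
$u$ is unitary, $\|z\|_2=\|zu\|_2$. Therefore
\begin{align*}
\|\dot u\|_2^2-\|z\|_2^2
&=\|\dot g+\dot w\|_2^2-\|zg+zw\|_2^2\\
&=\|\dot w\|_2^2-\|zw\|_2^2+2\langle\dot g,\dot w\rangle
-2\langle z^*zg,w\rangle\\
&=\|\dot w\|_2^2-\|zw\|_2^2+2\,\frac{d}{dt}\langle\dot g,w\rangle .
\end{align*}
The Lipschitz function $\langle\dot g,w\rangle$ vanishes at $t=1$, because
$w(1)=0$. It vanishes at $t=0$, because $\dot g(0)=z$ is orthogonal to
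$w(0)\in N$. Integration gives the identity. The inequality follows from Lemma
\ref{wirt} and $\|zw\|_2\le\|z\|\,\|w\|_2$.
\end{proof}

\section{Minimality and uniqueness of geodesics}

Conjugation by $U_M$ is transitive on $\um$, preserves both norms, and carries
geodesics to geodesics. In the proofs we may thus take $q_0=p$.

\begin{teo}\label{minimal}
Let $q_0\in\um$, let $z\in\h_{q_0}$ with $\|z\|\le\pi/2$, and put
$\alpha(t)=e^{tz}q_0e^{-tz}$. Every piecewise smooth curve $\gamma$ in $\um$
from $\alpha(0)$ to $\alpha(1)$ satisfies
$$
L_2(\gamma)\ge L_2(\alpha).
$$
If $\|z\|<\pi/2$ and equality holds, then $\gamma=\alpha\circ\phi_\gamma$.
\end{teo}
\begin{proof}
Take the lifting $\Gamma$ of Lemma \ref{lift} with $\Gamma(1)=e^z$. Since
$\gamma(0)=p$, we have $\Gamma(0)\in U_N$. Let
$\ell=L_2(\Gamma)=L_2(\gamma)/\sqrt{2\lambda}$. Then
$\|\Gamma(t)-\Gamma(t')\|_2\le\ell\,|\phi_\gamma(t)-\phi_\gamma(t')|$, so
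$\Gamma=u\circ\phi_\gamma$ for an $\ell$-Lipschitz curve $u$ of unitaries with
the same endpoints. By Proposition \ref{energy},
$$
\frac{L_2(\gamma)^2-L_2(\alpha)^2}{2\lambda}=\ell^2-\|z\|_2^2
\ge\Big(\frac{\pi^2}{4}-\|z\|^2\Big)\int_0^1\|u(t)-e^{tz}\|_2^2\,dt\ge0 .
$$
If $\|z\|<\pi/2$, equality of the lengths forces $u(t)=e^{tz}$ for all $t$.
\end{proof}

We can now prove the main theorem. It contains \cite[Theorem 5.3]{al}, where
$\gamma$ is required to stay in the ball of center $q_0$ and radius $r$.

\begin{teo}\label{main}
There is $r>0$, depending only on $N\subset M$, such that any $q_0,q_1\in\um$
with $\|q_1-q_0\|<r$ are joined by a geodesic $\alpha(t)=e^{tz}q_0e^{-tz}$ with
$z\in\h_{q_0}$ and $\|z\|<1/2$. Every piecewise smooth curve $\gamma$ in $\um$
from $q_0$ to $q_1$ satisfies $L_2(\gamma)\ge L_2(\alpha)$, with equality only
if $\gamma=\alpha\circ\phi_\gamma$.
\end{teo}
\begin{proof}
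The map $(z,y)\mapsto\log(e^ze^y)$ sends a neighbourhood of $0$ in
$\h\times N_{ah}$ smoothly into $M_{ah}$. Its differential at $0$ is the
isomorphism $(z,y)\mapsto z+y$. By the inverse function theorem, every unitary
close enough to $1$ in norm equals $e^ze^y$ with $z\in\h$, $\|z\|<1/2$ and
$y\in N_{ah}$. By Lemma \ref{cross}, there is $r\in(0,\lambda)$ such that this
applies to $s(q_1)$ whenever $\|q_1-p\|<r$. Then
$q_1=s(q_1)\,p\,s(q_1)^*=e^zpe^{-z}$, and Theorem \ref{minimal} gives the rest.
\end{proof}

The remaining statements are complements, which the proof above does not use.

\begin{rem}
The constant in Theorem \ref{minimal} cannot be increased in general. Let
$M=N\rtimes\mathbb{Z}_2$ for an outer action, implemented by the selfadjoint
unitary $\sigma\in\ker E$. Since $e^{i\pi\sigma}=-1$, the geodesics from $p$
generated by $i\theta\sigma$ and by $i(\theta-\pi)\sigma$ have the same
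endpoint. The second is strictly shorter when $\theta>\pi/2$.
\end{rem}

This example also shows that nearby points can be joined by long geodesics.
Theorem \ref{main} singles out $\alpha$ as the only minimal one. It can also be
singled out by means of the ball.

\begin{coro}
In Theorem \ref{main}, the curve $\alpha$ lies in the ball
$\{q:\|q-q_0\|<r\}$, and no other geodesic from $q_0$ to $q_1$ does.
\end{coro}
\begin{proof}
Put $f=\alpha-p$ and $c=\|\dot f(0)\|=\|[z,p]\|$. Then
$\|\ddot f\|=\|[z,[z,p]]\|\le c$. Taylor's formula gives $\|f(1)\|\ge c/2$, and
the error bound for linear interpolation gives $\|f(t)-tf(1)\|\le t(1-t)c/2$.
Hence $\|f(t)\|\le t(2-t)\|f(1)\|<r$.

Next, $x\mapsto e^xpe^{-x}$ is injective on $\{x\in\h:\|x\|<\pi/2\}$. Indeed,
two such elements with the same image generate the same geodesic by Theorem
\ref{minimal}, and its initial velocity determines the generator by
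(\ref{iso}). Now let $\beta(t)=e^{tx}pe^{-tx}$, $x\in\h$, join $p$ to $q_1$
inside the ball. If $\|tx\|=1/2$ for some $t\in[0,1]$, then $\beta(t)$ is the
image both of $tx$ and, by Theorem \ref{main}, of an element of norm less than
$1/2$. This is impossible. So $\|x\|<1/2$, and $x=z$.
\end{proof}

The equality case also yields \cite[Theorem 5.2]{al}.

\begin{coro}
A piecewise smooth curve $\gamma$ in $\um$ which has minimal length between its
endpoints is a reparametrized geodesic.
\end{coro}
\begin{proof}
The curve $\gamma$ is constant on the fibres of the quotient map
$\phi_\gamma:[0,1]\to[0,1]$. So $\gamma=\beta\circ\phi_\gamma$ with $\beta$
norm continuous. Subarcs of $\gamma$ are minimal. By Theorem \ref{main}, on
every short enough interval $[a,b]$ we have
$$
\beta(t)=e^{(t-a)x}\beta(a)e^{-(t-a)x}
$$
for some $x\in\h_{\beta(a)}$. For each $t\in(a,b)$, this $x$ is the only
element of $\h_{\beta(t)}$ with $\dot\beta(t)=[x,\beta(t)]$. Thus overlapping
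intervals have the same $x$, and $\beta$ is a geodesic.
\end{proof}

We close with the completeness theorem \cite[Theorem 3.5]{al}, which needs only
Lemma \ref{lift}. As in \cite{acl}, it is inherited from the completeness of
$U_M$ in the norm $\|\cdot\|_2$. Let $d(q_0,q_1)$ be the infimum of the lengths
of the piecewise smooth curves in $\um$ from $q_0$ to $q_1$. It is a distance,
since $d(q_0,q_1)\ge\|q_0-q_1\|_2$.

\begin{prop}
The metric space $(\um,d)$ is complete.
\end{prop}
\begin{proof}
It suffices to show that a sequence with $d(q_n,q_{n+1})<2^{-n}$ converges.
Lifting connecting curves one after another, we find $u_n\in U_M$ with
$q_n=u_npu_n^*$ and $\|u_{n+1}-u_n\|_2\le2^{-n}/\sqrt{2\lambda}$. So
$\|u_n-u\|_2\to0$ for some $u\in U_M$. Write $u^*u_n=e^{x_n}$ with
$x_n\in M_{ah}$ and $\|x_n\|\le\pi$. Since
$|\theta|\le\frac\pi2|e^{i\theta}-1|$ on $[-\pi,\pi]$, the curve
$ue^{tx_n}pe^{-tx_n}u^*$ shows that
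\[
d(upu^*,q_n)\le2\|x_n\|_2\le\pi\|u_n-u\|_2\to0.\qedhere
\]
\end{proof}

\end{document}
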